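\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}{}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Wr}{\mathring{W}}
\newcommand{\ur}{\mathring{u}}
\newcommand{\Fr}{\mathring{F}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
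\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Incompressible Limit of the Free-Boundary Problem\\ in Compressible Elastodynamics with Ill-Prepared Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a 3D compressible inviscid neo-Hookean medium of infinite depth with a free surface and no surface tension, under the non-collinearity condition on the deformation tensor. The initial data are large and ill-prepared: they carry a spatially decaying sound wave of order one. The Rayleigh-Taylor coefficient is then as large as the inverse of the Mach number and has no sign. We prove that the solutions exist on a time interval independent of the Mach number and satisfy uniform Sobolev estimates with no loss of regularity. After an initial layer they converge to the solution of the free-boundary incompressible system, on every time interval on which the latter exists. To our knowledge, earlier uniform Sobolev estimates for multi-dimensional inviscid free-boundary flows all require well-prepared data.

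The proof has two parts. A projected tangential estimate shows that only one singular quantity enters the energy, namely the $L^1_tL^\infty_x$ norm of the vertical derivative of the enthalpy near the surface. We then bound this quantity uniformly, using that sound decays faster along a pressure-release boundary than in the interior.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the equations of 3D compressible neo-Hookean elastodynamics at Mach number $\eps\in(0,\frac12]$,
\begin{equation}\label{sys0}
\begin{cases}
\rho D_tu+\eps^{-2}\nabla p(\rho)=\dive(\rho FF^\top),\\
D_t\rho+\rho\dive u=0,\\
D_tF_j=(F_j\cdot\nabla)u,\qquad \dive(\rho F_j)=0,
\end{cases}
\qquad\text{in }\DD_t=\{(x',x_3)\in\R^2\times\R:\ x_3<\psi(t,x')\}.
\end{equation}
Here $u$ is the velocity, $\rho$ is the density, $F_1,F_2,F_3$ are the columns of the deformation tensor $F$, and $D_t=\p_t+u\cdot\nabla$. The pressure law is smooth, with $p(1)=0$ and $p'(1)=1$. A prime on a vector denotes its first two components, and repeated indices are summed. With $N=(-\nabla_{x'}\psi,1)$ and $n=N/|N|$, the boundary conditions are
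\begin{equation}\label{bc}
\p_t\psi=u\cdot N,\qquad p=0,\qquad F_j\cdot N=0\qquad\text{on }\p\DD_t.
\end{equation}
The conditions $\dive(\rho F_j)=0$ and $F_j\cdot N=0$ are constraints on the data and are propagated by the flow. At infinity $(\rho,u,F,\psi)$ tends to $(1,0,\Fb,0)$, where $\Fb$ is a constant matrix with horizontal columns. The initial surface $\psi_0\in C_c^\infty(\R^2)$ is fixed and may be large.

\paragraph*{Enthalpy formulation}
Let $h=\eps^{-2}\int_1^\rho p'(r)r^{-1}dr$ be the enthalpy and put $q=\eps h$. Then $\log\rho=e(\eps q)$ with $e(0)=0$ and $e'(0)=1$. Only small values of $\eps q$ occur in our theorems, so we may assume that $e\in C^\infty(\R)$ and $\frac12\le e'\le2$. Set
\[
\mu=e'(\eps q),\qquad X_j=F_j\cdot\nabla,\qquad \tau=t/\eps,\qquad D_\tau=\eps D_t,\qquad W=(q,u,F-\Fb).
\]
The evolution equations become
\begin{equation}\label{sys}
D_\tau u+\nabla q=\eps X_jF_j,\qquad \mu D_\tau q+\dive u=0,\qquad D_\tau F_j=\eps X_ju,\qquad q|_{\p\DD_t}=0.
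\end{equation}
The vector fields $D_t$ and $X_j$ are tangent to the moving boundary, and the third equation says that $[D_t,X_j]=0$.

\paragraph*{Energy conservation law}
The integral of $\rho\big(\frac12|u|^2+\frac12|F-\Fb|^2+\eps^{-2}\int_1^\rho p(r)r^{-2}dr\big)$ over $\DD_t$ is constant in time. Consequently
\begin{equation}\label{cons}
\|W(t)\|_{L^2(\DD_t)}\le C\|W(0)\|_{L^2(\DD_0)}\qquad\text{as long as }|\eps q|\le1.
\end{equation}

\paragraph*{Physical constraints}
We do not assume the Rayleigh-Taylor sign condition $-\p_nh>0$. We assume instead that the columns of $F$ span the tangent plane of the initial surface: for some $c_0>0$,
\begin{equation}\label{nc}
\sum_{j=1}^3(F_j'\cdot\xi)^2\ge c_0|\xi|^2\qquad\text{on the boundary, for all }\xi\in\R^2.
\end{equation}
This is the non-collinearity condition of Trakhinin \cite{Tr}.

\paragraph*{Compatibility conditions on initial data}
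The equations \eqref{sys} express $D_\tau^iq|_{t=0}$ in terms of the datum $W_0$. Let $g_i(W_0,\eps)$ be the trace of this expression on $\p\DD_0$. The datum is \emph{compatible up to order $l$} if $g_0=\dots=g_l=0$. For $\eps=0$ we have $g_{2i}=\Delta^iq_0$ and $g_{2i+1}=-\Delta^i\dive u_0$. Accordingly, we call a pair $(a_0,a_1)\in H^k(\DD_0)\times H^{k-1}(\DD_0)$ \emph{linearly compatible} if, on $\p\DD_0$, $\Delta^ia_0=0$ for $2i<k$ and $\Delta^ia_1=0$ for $2i<k-1$.

\subsection{History and background}

For incompressible free-boundary elastodynamics, a priori estimates are due to Hao-Wang \cite{HW}. Local well-posedness under various stability conditions was proved by Hu-Huang \cite{HH}, Li-Wang-Zhang \cite{LWZ} and Gu-Wang \cite{GW}. In the compressible case, Trakhinin \cite{Tr} obtained local solutions at fixed Mach number under either the Rayleigh-Taylor sign condition or \eqref{nc}. His proof uses Nash-Moser iteration and loses derivatives. Zhang \cite{Zh} removed this loss under the sign condition and justified the incompressible limit. That paper is the starting point of the present one.

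Data for the incompressible limit are called \emph{well-prepared} if $(\nabla q_0,\dive u_0)=O(\eps)$, and \emph{ill-prepared} if these quantities are only bounded. Without a free boundary, both cases are classical. For the first we refer to Klainerman-Majda \cite{KM} and Schochet \cite{Sch}, and for the second to Ukai \cite{Uk}, Iguchi \cite{Ig}, M\'etivier-Schochet \cite{MS} and Alazard \cite{Al}. Wang-Zhang \cite{WZ} treated elastodynamics with ill-prepared data and a fixed boundary.

With a free boundary the situation is different. The results of Lindblad-Luo \cite{LL}, Luo \cite{Luo}, Disconzi-Luo \cite{DL} and Luo-Zhang \cite{LZ} on the Euler equations, of Gu-Wang \cite{GW2} on the Euler-Fourier system, and of Zhang \cite{Zh} all concern well-prepared data. For the free-surface Navier-Stokes equations, Masmoudi-Rousset-Sun \cite{MRS} allow an acoustic part of size $\sqrt\eps$.

The reason for this restriction is that the Rayleigh-Taylor coefficient $-\p_nh=-\eps^{-1}\p_nq$ acts on the surface as an effective gravity. A sound wave of order one makes it of size $\eps^{-1}$ and of either sign, so the energies built on the sign condition are neither bounded nor positive. We show that elasticity and the dispersion of sound together overcome this obstacle.

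\subsection{Reformulation in flattened coordinates and main results}

Let $\Omega=\{y\in\R^3:y_3<0\}$, $\p=\p_y$ and $\TP=(\p_1,\p_2)$. We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\R^2)$. Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $\delta>0$ put
\[
\varphi=\chi_0(\delta y_3\jb{\TP})\psi,\qquad \Phi(t,y)=(y',y_3+\varphi(t,y)),\qquad \jb{\TP}=(1-\p_1^2-\p_2^2)^{1/2}.
\]
Then $\varphi$ vanishes outside the strip $S=\{-1/\delta<y_3<0\}$. The Fourier transform gives
\begin{equation}\label{ext}
\|\varphi\|_l\le C_{l,\delta}|\psi|_{l-1/2}\quad(l=0,1,2,\dots),\qquad \|\p_3\varphi\|_{L^\infty}\le C\delta|\psi|_3.
\end{equation}
We always work under a bound $|\psi|_3\le H$ and choose $\delta=\delta(H)$ so that $|\p_3\varphi|\le\frac12$. Functions on $\DD_t$ are identified with functions on $\Omega$ through $\Phi$. The symbols $\nabla,\dive,\curl,\Delta$ keep their Eulerian meaning, so that
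\begin{equation}\label{chain}
\p f=\nabla f+\p\varphi\,\nabla_3f.
\end{equation}

Let $\dot H^1_0\subset L^6$ be the completion of $C_c^\infty(\DD_t)$ for the norm $\|\nabla f\|_{L^2}$. We denote by $\QQ$ the orthogonal projection of $L^2(\DD_t)^3$ onto $\nabla\dot H_0^1$. Then $\PP=I-\QQ$ is the projection onto divergence-free fields, with no boundary condition. Finally, put
\[
[a_0,a_1]_k=\|\jb{x}^3a_0\|_{H^k}+\|\jb{x}^3a_1\|_{H^{k-1}}.
\]

\begin{defn}\label{adm}
Fix an integer $m\ge8$. A datum $W_0$ on $\DD_0$ is \emph{$(\eps,M)$-admissible} if the following hold.
\begin{enumerate}
\item It satisfies the constraints on $F$ in \eqref{sys0}--\eqref{bc}, condition \eqref{nc} with $c_0=1/M$, and the compatibility conditions up to order $m-1$.
\item $\|W_0\|_{H^m(\DD_0)}\le M$.
\item There is a pair $(a_0,a_1)$ such that
\begin{equation}\label{loc}
[a_0,a_1]_m\le M,\qquad \|q_0-a_0\|_{H^m}+\|\dive u_0+a_1\|_{H^{m-1}}\le M\eps.
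\end{equation}
\end{enumerate}
\end{defn}

The choice $(a_0,a_1)=(q_0,-\dive u_0)$ allows arbitrarily large sound waves which decay at infinity. The choice $(a_0,a_1)=0$ gives well-prepared data. All constants below may depend on $m,\psi_0,\Fb$ and $e$.

\paragraph*{1. Uniform local well-posedness}
\begin{thm}\label{thm1}
For every $M$ there are $T,\eps_0,C>0$ with the following property. If $\eps\le\eps_0$ and $W_0$ is $(\eps,M)$-admissible, then \eqref{sys0}--\eqref{bc} has a unique solution $(W,\psi)\in L^\infty(0,T;H^m\times H^{m+1/2})$, and
\begin{equation}\label{unif}
\sup_{0\le t\le T}\big(\|(q,u,F-\Fb)(t)\|_m+|\psi(t)|_{m+1/2}\big)\le C.
\end{equation}
\end{thm}

\paragraph*{2. Incompressible limit}
The limit system, posed in $\{x_3<\Psi(t,x')\}$, is
\begin{equation}\label{inc}
\begin{cases}
(\p_t+U\cdot\nabla)U+\nabla\Pi=(G_j\cdot\nabla)G_j,\qquad \dive U=0,\\
(\p_t+U\cdot\nabla)G_j=(G_j\cdot\nabla)U,\qquad\dive G_j=0,\\
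\p_t\Psi=U\cdot N,\quad\Pi=0,\quad G_j\cdot N=0\qquad\text{on the boundary}.
\end{cases}
\end{equation}
A solution on $[0,T_0]$ is understood to have $(U,G-\Fb,\Psi)$ bounded in $H^m\times H^m\times H^{m+1/2}$, $\Pi$ bounded in $\dot H^1_0$, and $\nabla\Pi$ bounded in $H^{m-1}$.

\begin{thm}\label{thm2}
Let $W_0^\eps$ be $(\eps,M)$-admissible, and suppose that $u_0^\eps-u_*\to0$ and $F_0^\eps-F_*\to0$ in $L^2$ as $\eps\to0$. Then \eqref{inc} has a unique local solution with datum $(\PP u_*,F_*,\psi_0)$. Let $[0,T_0]$ be any finite interval on which it exists. For all small $\eps$ the compressible solution exists on $[0,T_0]$ and satisfies \eqref{unif} there, with $C$ independent of $\eps$. For all $s<m$ and $t_0>0$, in flattened coordinates with a small fixed $\delta$,
\[
\sup_{[0,T_0]}\big(\|\PP u^\eps-U\|_s+\|F^\eps-G\|_s+|\psi^\eps-\Psi|_{s+1/2}\big)\to0,\qquad
\sup_{[t_0,T_0]}\|(q^\eps,u^\eps-U)\|_{W^{1,\infty}}\to0.
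\]
\end{thm}

\paragraph*{3. The initial layer}
\begin{thm}\label{thm3}
After increasing $M$, the pair in \eqref{loc} can be chosen linearly compatible. Let $a(\tau,x)$ solve
\begin{equation}\label{lin}
\p_\tau^2a=\Delta a\ \text{ in }\DD_0,\qquad a|_{\p\DD_0}=0,\qquad (a,\p_\tau a)|_{\tau=0}=(a_0,a_1),
\end{equation}
and put $(\tilde a,\tilde a_\tau)(t,y)=(a,\p_\tau a)(t/\eps,\Phi(0,y))$. The solutions in Theorem \ref{thm1} satisfy
\[
\sup_{[0,T]}\big(\|\nabla(q-\tilde a)\|_0+\|\dive u+\tilde a_\tau\|_0\big)\le C\eps|\log\eps|,\qquad
\int_0^T\|\p_nh\|_{L^\infty(\p\DD_t)}\,dt\le C.
\]
The same holds on $[0,T_0]$ in the setting of Theorem \ref{thm2}.
\end{thm}

\paragraph*{4. Existence of ill-prepared data satisfying the compatibility conditions}
\begin{thm}\label{thm4}
Let $W_*=(q_*,u_*,F_*-\Fb)\in H^m(\DD_0)$. Suppose that the columns of $F_*$ are divergence-free, tangent to $\p\DD_0$, and satisfy \eqref{nc}. Suppose also that $(q_*,-\dive u_*)$ is linearly compatible and $[q_*,\dive u_*]_m<\infty$. Then, for some $M$ and all small $\eps$, there are $(\eps,M)$-admissible data with $\|W_0^\eps-W_*\|_{H^m}\le C\eps$.
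\end{thm}

\begin{rmk}
Linear compatibility does not restrict $\p_nq_*$. The initial Rayleigh-Taylor coefficient in Theorem \ref{thm4} can therefore be of order $\eps^{-1}$ and take both signs. We have not tried to optimize the index $m\ge8$ or the weight $\jb{x}^3$. Infinite depth and the decay of the sound wave are essential to the proof, and we make no claim about bounded or periodic domains.
\end{rmk}

\subsection{Strategy of the proof}

The following heuristic picture is not used in the proofs. A surface mode of frequency $\xi$ behaves like a solution of
\[
\p_t^2\hat\psi+\sum_j(F_j'\cdot\xi)^2\hat\psi-(\p_nh)|\xi|\hat\psi=0.
\]
If $\p_nh\sim\eps^{-1}\cos(t/\eps)$, this is the Mathieu equation of the Faraday instability \cite{BU}, and modes with $|\xi|\sim\eps^{-1}$ can grow like $e^{ct/\eps}$. On the other hand, under \eqref{nc} the growth is at most $\exp(C\int|\p_nh|\,dt)$. Our task is to prove a nonlinear version of this upper bound and then to control the integral.

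\subsubsection*{Control of the energy}
Under \eqref{nc}, the slope of the surface is an algebraic function of $F$. The surface thus gains half a derivative over the interior unknowns. This mechanism is well known \cite{Tr,SWZ,LWZ}, \cite[Section 1.1]{Zh}. We estimate the acoustic part by applying $D_\tau$ to the wave equation and using elliptic regularity, in the spirit of \cite{Sch,Al,Zh}.

The new difficulty lies in the tangential estimates, because the commutator $[\TP^\alpha,\nabla]h$ has size $\eps^{-1}$ and contains top order derivatives of $q$. We add lower order terms to $\TP^\alpha$ to obtain an operator $L_\alpha$ with the exact property
\[
L_\alpha\nabla h=\nabla\TP^\alpha h-\nabla_3h\,\nabla\TP^\alpha\varphi.
\]
We then remove $\nabla\TP^\alpha h$ with the projection $\PP$, which Lindblad \cite{Li} used for the linearized motion of a compressible liquid. The only singular quantity left is
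\begin{equation}\label{Theta}
\Theta(t)=\eps^{-1}\|\nabla_3q(t)\|_{L^\infty(S)}.
\end{equation}

\subsubsection*{Decay of sound along the free surface}
The usual decay rate $\tau^{-1}$ would only give $\int\Theta\,dt\lesssim|\log\eps|$. However, the Dirichlet condition makes the direct and reflected waves cancel at grazing angles, and the linear wave \eqref{lin} decays like $\tau^{-2}$ in $S$. After we subtract this wave and a slow pressure from $q$, the remainder has energy norm $O(\eps|\log\eps|)$. This is again too large by a logarithm. We gain a further power of $\eps$ from a vertical Morawetz multiplier, which applies to any domain below a graph, even a moving one.

\subsection{Organisation of the paper}
Section \ref{sec2} contains preliminary lemmas and Section \ref{sec3} the energy estimate. In Section \ref{sec4} we solve the problem for fixed $\eps$. The linear decay is proved in Section \ref{sec5}. Sections \ref{sec6} and \ref{sec7} prove Theorems \ref{thm1}--\ref{thm3} for \emph{regular} data, by which we mean that $W_0$ is smooth, compactly supported in $\overline{\DD_0}$, and compatible to all orders. Section \ref{sec8} proves Theorem \ref{thm4} and removes this restriction.

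\medskip
\noindent\textbf{List of notations.}
\begin{itemize}
\item $\jb{x}=(1+|x|^2)^{1/2}$, and $B_R$ is the ball of radius $R$ centered at the origin.
\item $((\nabla b)^\top Z)_i=Z_l\nabla_ib_l$ and $\tr(\nabla b)^2=\nabla_ib_l\nabla_lb_i$.
\item $\EE_k[W]=\sum_{i=0}^k\|D_\tau^iW\|_{k-i}$ is the energy functional.
\item A \emph{regular solution} is one for which $W$ and $\psi$ are smooth and compactly supported.
\end{itemize}

\section{Preliminary lemmas}\label{sec2}

The same estimate will serve for the construction of solutions and for the uniform bounds, so we work with given coefficients. A \emph{background} consists of smooth compactly supported functions $\psi$ and $\Wr=(\mathring q,\ur,\Fr-\Fb)$ with three properties. The fields $D_t=\p_t+\ur\cdot\nabla$ and $X_j=\Fr_j\cdot\nabla$ are tangent to the moving boundary; they satisfy $[D_t,X_j]=0$; and
\begin{equation}\label{A}
|\psi|_3\le H,\qquad \sum_j(\Fr_j'\cdot\xi)^2\ge c_1|\xi|^2\ \text{ on the boundary}.
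\end{equation}
We then set $\mu=e'(\eps\mathring q)$. A regular solution satisfying \eqref{A} is a background. Constants may depend on $H$ and $c_1$, but not on $\eps$. We have
\begin{equation}\label{comm}
[D_\tau,\nabla]=-\eps(\nabla\ur)^\top\nabla.
\end{equation}
In flattened coordinates $D_t=\p_t+\mathbf b_0\cdot\p$ and $X_j=\mathbf b_j\cdot\p$, where
\[
\mathbf b_0=\Big(\ur',\frac{\ur_3-\ur'\cdot\TP\varphi-\p_t\varphi}{1+\p_3\varphi}\Big),\qquad
\mathbf b_j=\Big(\Fr_j',\frac{\Fr_{3j}-\Fr_j'\cdot\TP\varphi}{1+\p_3\varphi}\Big).
\]
The third components of these fields vanish on $\p\Omega$.

\subsection{Regularity of the surface and product estimates}

\begin{lem}\label{surf}
For every integer $l\ge3$,
\begin{align*}
|\psi|_{l+1/2}+\|\p\varphi\|_l&\le C(\|\Fr-\Fb\|_3)\,(1+\|\Fr-\Fb\|_l),\\
|\p_t\psi|_{l-1/2}+\|\p_t\varphi\|_l&\le C(\|\Wr\|_3)\,(1+\|\Wr\|_l).
\end{align*}
\end{lem}
\begin{proof}
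Tangency means that $\Fr_j'\cdot\TP\psi=\Fr_{3j}$ and $\p_t\psi=\ur_3-\ur'\cdot\TP\psi$ on the boundary. By \eqref{A},
\[
\TP\psi=(\Fr_i'\otimes\Fr_i')^{-1}\Fr_j'\Fr_{3j}.
\]
This is a smooth function of $\Fr$ which vanishes at $\Fb$. Now apply the trace theorem, the Moser estimates and \eqref{ext}.
\end{proof}

Given $W$ and a background, a \emph{factor of order $n$} is a component of $\p^\beta D_\tau^i(W,\Wr)$ with $|\beta|+i=n$, or of $\p^\beta(\p\varphi,\p_t\varphi)$ with $|\beta|=n$. We write $\cP(n,l)$ for a finite sum of nonempty products of factors, in which the total order is at most $n$ and each factor has order at most $l$. The coefficients may be smooth functions of $\eps\in[0,1]$ and of the factors of order zero. Applying $\p$ or $\nabla$ raises $n$ and $l$ by one.

\begin{lem}\label{prod}
Let $k\ge7$ and $\EE_{k-1}[W]+\EE_{k-1}[\Wr]\le K$. Then
\[
\|\cP(k+1,k-1)\|_0\le C(K),\qquad\|\cP(k+1,k)\|_0\le C(K)\big(1+\EE_k[W]+\EE_k[\Wr]\big).
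\]
\end{lem}
\begin{proof}
Put a factor of highest order in $L^2$. The others have order at most $(k+1)/2\le k-3$. By Lemma \ref{surf} they are bounded by $C(K)$ in $H^2\subset L^\infty$.
\end{proof}

\subsection{Elliptic estimates}

\begin{lem}\label{ell}
Let $k\ge7$ and $2\le l\le k$. With $C=C(\|\p\varphi\|_{k-1})$, for vector fields $Z$ and for $f\in\dot H^1_0$,
\begin{align}
\|Z\|_k&\le C\Big(\sum_{|\alpha|=k}\|\TP^\alpha Z\|_0+\|\curl Z\|_{k-1}+\|\dive Z\|_{k-1}+\|Z\|_{k-1}\Big),\label{hodge}\\
\|\nabla f\|_{l-1}&\le C\big(\|\Delta f\|_{l-2}+\|\nabla f\|_0\big),\label{dir}\\
|Z\cdot N|_{-1/2}&\le C\big(\|Z\|_0+\|\dive Z\|_0\big).\label{ntr}
\end{align}
Estimate \eqref{dir} also holds with $\Delta+\eps^2\mu X_jX_j$ in place of $\Delta$ and $C=C(\|\Wr\|_{k-1})$.
\end{lem}
\begin{proof}
By \eqref{chain}, $\p_3Z$ is a linear combination of $\TP Z$, $\curl Z$ and $\dive Z$, whose coefficients are smooth functions of $\p\varphi$. Induction on the number of normal derivatives gives \eqref{hodge}. Estimate \eqref{dir} is the standard Dirichlet estimate for a uniformly elliptic operator with no term of order zero. For both operators the leading coefficients are constants plus $H^{k-1}$ functions, and the first order coefficients lie in $H^{k-2}$. Finally, \eqref{ntr} follows from the divergence theorem.
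\end{proof}

\subsection{Properties of the projection}

\begin{lem}\label{proj}
Let $(Y,b)$ be $(D_t,\ur)$ or $(X_j,\Fr_j)$. If $Z\in L^\infty_tH^1$ and $\p_tZ\in L_t^\infty L^2$, then
\begin{equation}\label{PY}
\|[Y,\PP]Z\|_0\le C\big\||\nabla b|\,(|\PP Z|+|\QQ Z|)\big\|_0.
\end{equation}
Suppose that $\mathbf Z=(Z_0,Z_1,Z_2,Z_3)$ has this regularity and solves
\[
D_tZ_0-X_jZ_j+\nabla\pi=f_0,\qquad D_tZ_j-X_jZ_0=f_j\quad(j=1,2,3),\qquad\pi\in\dot H_0^1.
\]
Then, with $\mathbf f=(f_0,\dots,f_3)$,
\begin{equation}\label{Pen}
\|\PP\mathbf Z(t)\|_0\le C\|\PP\mathbf Z(0)\|_0+C\int_0^t\Big(\|\mathbf f\|_0+\big\||\nabla(\ur,\Fr)|\,(|\PP\mathbf Z|+|\QQ\mathbf Z|)\big\|_0\Big)dt'.
\end{equation}
Finally, for $i=1,2$,
\begin{equation}\label{Qtan}
\|\QQ\p_iZ\|_0\le C(\|\p\varphi\|_3)\big(\|\dive Z\|_0+\|Z\|_0\big).
\end{equation}
\end{lem}
\begin{proof}
We have $[Y,\PP]=\QQ Y\PP-\PP Y\QQ$. Write $\QQ Z=\nabla\phi$ and $w=\PP Z$. Since $Y$ is tangential, $Y\phi\in\dot H^1_0$, and so $\PP Y\nabla\phi=-\PP((\nabla b)^\top\nabla\phi)$. Since $\dive w=0$,
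\[
\dive(Yw)=\nabla_ib_l\nabla_lw_i=\dive(w\cdot\nabla b-w\dive b).
\]
Hence $\QQ Yw=\QQ(w\cdot\nabla b-w\dive b)$, which proves \eqref{PY}.

Next apply $\PP$ to the system. This removes $\nabla\pi$. Commute $\PP$ with $D_t$ and $X_j$, and take the $L^2(\DD_t)$ inner product with $\PP\mathbf Z$. Tangency excludes boundary terms, and \eqref{Pen} follows.

For \eqref{Qtan}, note that $\p_i=\nabla_i+\p_i\varphi\nabla_3$ has Lipschitz coefficients. For $\phi\in C_c^\infty(\DD_t)$, two integrations by parts give
\[
\int_{\DD_t}\p_iZ\cdot\nabla\phi\,dx=\int_{\DD_t}\dive Z\,\p_i\phi\,dx+O(\|Z\|_0\|\nabla\phi\|_0).\qedhere
\]
\end{proof}

\subsection{Traces}

For $0\le i<k$ we use a standard lifting operator $\mathcal E_i:H^{k-i-1/2}(\p\DD_0)\to H^k(\DD_0)$, such that $\nabla_3^l\mathcal E_ig=\delta_{li}g$ on $\p\DD_0$ for $l\le i$. We construct it with a partition of unity at unit scale. It then preserves smoothness and compactness of supports, and it is also bounded for the norms with weight $\jb x^3$.

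By the Sobolev product rules, for $i<m$ the map
\begin{equation}\label{gLip}
H^m(\DD_0)\times[0,1]\ni(W_0,\eps)\longmapsto g_i(W_0,\eps)\in H^{m-i-1/2}(\p\DD_0)
\end{equation}
is Lipschitz on bounded sets.

\begin{lem}\label{lift}
Let $W_0$ be $(\eps,M)$-admissible. Then \eqref{loc} holds for a linearly compatible pair, with $C(M)$ in place of $M$.
\end{lem}
\begin{proof}
Since $g_i(W_0,\eps)=0$, \eqref{gLip} gives $g_i(W_0,0)=O(\eps)$. By \eqref{loc}, the trace of $\Delta^ia_0$ is $O(\eps)$ in $H^{m-2i-1/2}$ for $2i<m$. On the boundary, $\Delta^i$ equals $|N|^{2i}\nabla_3^{2i}$ plus terms with fewer transversal derivatives. For $i=0,1,\dots$ in turn, we therefore replace $a_0$ by $a_0-\mathcal E_{2i}(|N|^{-2i}\Delta^ia_0)$. Each step removes one trace and leaves the earlier ones unchanged. It changes $a_0$ by $O(\eps)$ in $H^m$ and by $O(1)$ in the weighted norm. The function $a_1$ is treated in the same way.
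\end{proof}

From now on the pair $(a_0,a_1)$ is linearly compatible.

\section{A priori estimates}\label{sec3}

Given a background, we regard \eqref{sys} as a linear system for $W$, in which $D_\tau,X_j,\mu$ and $\DD_t$ are those of the background. No constraint is imposed on $F$.

\begin{prop}\label{energy}
Let $k\ge7$, and let $W$ be a smooth compactly supported solution of this linear system on $[0,T]$. Suppose that $\EE_{k-1}[W]+\EE_{k-1}[\Wr]\le K$ on $[0,T]$. Then $\EE_k[W](t)\le C_k(K)\,\mathcal I(t)$, where
\[
\mathcal I(t)=1+\EE_k[W](0)+\int_0^t(1+\Theta)\big(1+\EE_k[W]+\EE_k[\Wr]\big)dt'
\]
and $\Theta$ is given by \eqref{Theta}. The constant is independent of $\eps$.
\end{prop}

In this section $\lesssim$ allows constants $C_k(K)$. We always move $D_\tau$ past $\nabla$ by means of \eqref{comm}, so that it never falls on $\varphi$.

\subsection{Div-curl estimates}
Put $d_j=\dive F_j+\eps\mu X_jq$. Take the divergence of the third equation in \eqref{sys} and use the second one together with $[D_\tau,X_j]=0$. This gives
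\begin{equation}\label{deq}
D_td_j=\nabla_i\Fr_{lj}\nabla_lu_i-\nabla_i\ur_l\nabla_lF_{ij}+D_\tau\mu\,X_jq-X_j\mu\,D_\tau q=\cP(2,1).
\end{equation}
The curl removes the singular term from the first equation:
\[
D_t\curl u-X_j\curl F_j=\cP(2,1),\qquad D_t\curl F_j-X_j\curl u=\cP(2,1).
\]
These equations form a symmetric system of tangential vector fields. After we apply $\p^\gamma$ with $|\gamma|\le k-1$, all sources and commutators are $\cP(k+1,k)$. The $L^2$ estimate and Lemma \ref{prod} yield
\begin{equation}\label{curl}
\|\curl u\|_{k-1}+\sum_j\big(\|\curl F_j\|_{k-1}+\|d_j\|_{k-1}\big)\lesssim\mathcal I.
\end{equation}

\subsection{The wave equation}
Let $q^{(i)}=D_\tau^iq$, which vanishes on the boundary. Take the divergence of the first equation in \eqref{sys} and insert $\dive u=-\mu D_\tau q$ and $\dive F_j=d_j-\eps\mu X_jq$. Applying $D_\tau^i$ to the result, we obtain
\begin{equation}\label{wave}
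\mu D_\tau^2q^{(i)}-(\Delta+\eps^2\mu X_jX_j)q^{(i)}=\eps R_i,
\end{equation}
where
\[
R_0=-X_jd_j+\cP(2,1),\qquad R_i=\cP(i+2,i+1)\quad(i\ge1).
\]
The factor $\eps$ is present because \eqref{comm} and every derivative of $\mu$ contain it. For $i\ge1$ we have also used \eqref{deq} to rewrite $X_jD_\tau^id_j$.

Take $i=k-1$, multiply \eqref{wave} by $q^{(k)}$, and integrate over $\DD_t$. There are no boundary terms, and we find
\[
\eps\frac{d\mathcal A}{dt}\lesssim\eps\mathcal A+\eps\|R_{k-1}\|_0\mathcal A^{1/2},\qquad
\mathcal A=\int_{\DD_t}\Big(\mu|q^{(k)}|^2+|\nabla q^{(k-1)}|^2+\eps^2\mu\sum_j|X_jq^{(k-1)}|^2\Big)dx.
\]
Since $R_{k-1}=\cP(k+1,k)$, it follows that $\|q^{(k)}\|_0+\|q^{(k-1)}\|_1\lesssim\mathcal I$.

For $i\le k-2$ we read \eqref{wave} as an elliptic equation. Lemmas \ref{ell} and \ref{prod} give
\[
\|q^{(i)}\|_{k-i}\lesssim\|q^{(i+2)}\|_{k-i-2}+\sum_j\|d_j\|_{k-1}+1.
\]
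By downward induction on $i$ and \eqref{curl}, we conclude that
\begin{equation}\label{ac}
\sum_{i=0}^k\|D_\tau^iq\|_{k-i}+\|\dive u\|_{k-1}+\sum_j\|\dive F_j\|_{k-1}\lesssim\mathcal I.
\end{equation}

\subsection*{}\vspace{-3.2em}
\subsection{Projected tangential estimates}
For a tangential multi-index $\alpha$ with $|\alpha|=k$, define
\[
L_\alpha Z=\TP^\alpha Z+\sum_{0<\beta<\alpha}\binom\alpha\beta\,\nabla\TP^\beta\varphi\ \TP^{\alpha-\beta}Z_3,
\]
where the sum is over $\beta\le\alpha$ with $\beta\ne0,\alpha$. Identity \eqref{chain} reads $\p=A\nabla$ with $A=I+\p\varphi\otimes e_3$. Apply $\TP^\alpha$ to $\p h=A\nabla h$, use Leibniz' rule, and multiply by $A^{-1}$. The result is
\begin{equation}\label{key}
L_\alpha\nabla h=\nabla\TP^\alpha h-\nabla_3h\,\nabla\TP^\alpha\varphi.
\end{equation}

Let $Z$ be $u$ or $F_j-\Fb_j$, and let $Y$ be $D_t$ or $X_j$. We claim that
\begin{equation}\label{Lcomm}
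L_\alpha Z-\TP^\alpha Z=\cP(k,k-1),\qquad[Y,L_\alpha]Z=\cP(k+1,k).
\end{equation}
The first statement is immediate. For the second, the commutators $[Y,\TP^\gamma]$ are purely spatial operators of order $|\gamma|$, so no time derivative falls on $Z$. Moreover, $Y\nabla\TP^\beta\varphi$ contains at most $|\beta|+1\le k$ derivatives of $(\p\varphi,\p_t\varphi)$. This is why the term $\beta=\alpha$ was left out of $L_\alpha$.

Apply $L_\alpha$ to $D_tu+\nabla h=X_jF_j$ and $D_tF_j=X_ju$. For $Z_0=L_\alpha u$ and $Z_j=L_\alpha(F_j-\Fb_j)$ we get
\[
D_tZ_0-X_jZ_j+\nabla\TP^\alpha h=\nabla_3h\,\nabla\TP^\alpha\varphi+\cP(k+1,k),\qquad D_tZ_j-X_jZ_0=\cP(k+1,k).
\]
The function $\TP^\alpha h$ vanishes on the boundary. Since $\varphi$ vanishes outside $S$, Lemma \ref{surf} gives
\[
\|\nabla_3h\,\nabla\TP^\alpha\varphi\|_0\lesssim\Theta\,(1+\EE_k[\Wr]).
\]
Thus \eqref{Pen} yields $\|\PP\mathbf Z\|_0\lesssim\mathcal I$. By \eqref{Lcomm}, also $\|\PP\TP^\alpha Z\|_0\lesssim\mathcal I$ for $Z=u,F_j-\Fb_j$.

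For the gradient part, write $\TP^\alpha=\p_i\TP^{\alpha'}$. Since $[\dive,\TP^{\alpha'}]Z=\cP(k,k-1)$, estimates \eqref{Qtan} and \eqref{ac} give
\[
\|\QQ\TP^\alpha Z\|_0\lesssim\|\dive Z\|_{k-1}+1\lesssim\mathcal I.
\]

\subsection{Closing the estimate}
The last two bounds, together with \eqref{curl}, \eqref{ac} and \eqref{hodge}, show that $\|(u,F-\Fb)\|_k\lesssim\mathcal I$. For $1\le i\le k$, the equations give
\[
D_\tau^iu=-\nabla q^{(i-1)}+\eps X_jD_\tau^{i-1}F_j+\cP(i,i-1),\qquad D_\tau^iF_j=\eps X_jD_\tau^{i-1}u.
\]
Induction on $i$ bounds these terms in $H^{k-i}$. This proves Proposition \ref{energy}.\hfill$\square$

\section{Local well-posedness for fixed Mach number}\label{sec4}

In this section only, constants may depend on $\eps$ and on the datum.

\subsection{Construction of regular solutions}

We use the following result of Rauch \cite{Ra}, Gu\`es \cite{Gu} and Secchi \cite{Se}. Consider a linear symmetric hyperbolic system with smooth coefficients in a smooth domain. Assume that the boundary matrix has constant rank and that the boundary condition is smooth and maximal nonnegative. Then smooth compactly supported data which are compatible to all orders give a unique smooth solution, with finite speed of propagation.

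\begin{prop}\label{exist}
A regular datum satisfying the constraints and \eqref{nc} has a regular solution on some time interval. If a regular solution on $[0,T^*)$, $T^*<\infty$, satisfies \eqref{A} and $\sup\EE_7[W]<\infty$, then it extends beyond $T^*$.
\end{prop}
\begin{proof}
We use Lagrangian coordinates on $\DD_0$. Let $(\mathring q,\ur)$ be smooth, with the same Taylor series at $t=0$ as the formal solution. Put
\[
\mathring\eta=\mathrm{Id}+\int_0^t\ur\,dt',\qquad \Fr_j=(F_j(0)\cdot\p)\mathring\eta.
\]
For short times this defines a background on $\DD_t=\mathring\eta(t,\DD_0)$, because in these coordinates $D_t=\p_t$ and $X_j=F_j(0)\cdot\p$. We fix $H$ and $c_1$ so that \eqref{A} holds strictly at $t=0$.

The linear system \eqref{sys} is symmetric hyperbolic. Its boundary form is a positive multiple of $q\,u\cdot N$, so the boundary matrix has rank two and the condition $q=0$ is maximal nonnegative. Hence there is a smooth solution $W$, with the prescribed Taylor series. For $t\le1$ it is supported in a fixed ball, as long as $|\p\mathring\eta-I|\le\frac12$. It satisfies $F_j=(F_j(0)\cdot\p)(\mathrm{Id}+\int_0^tu\,dt')$. A fixed point of the map $(\mathring q,\ur)\mapsto(q,u)$ therefore solves \eqref{sys} and \eqref{bc}. At a fixed point the right side of \eqref{deq} vanishes, so $d_j=0$, which is the constraint $\dive(\rho F_j)=0$.

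Let $\LL_k[W]=\sum_{i\le k}\|\p_t^iW\|_{H^{k-i}(\DD_0)}$. By the Moser estimates for compositions, a bound on $\LL_{k-1}[W]+\LL_{k-1}[\Wr]$ gives a bound on the corresponding $\EE_{k-1}$. Given this bound, $\EE_k$ and $\LL_k$ control each other linearly, up to a multiple of
\[
1+\|\mathring\eta-\mathrm{Id}\|_{H^k}\le1+\int_0^t\LL_k[\Wr]\,dt'.
\]
For fixed $\eps$, $\Theta$ is also bounded by the lower norm. Thus, for $k\ge7$ and $t\le1$, Proposition \ref{energy} gives
\begin{equation}\label{Lk}
\LL_k[W](t)\le C_k(K)\Big(1+\int_0^t\big(\LL_k[W]+\LL_k[\Wr]\big)dt'\Big)\quad\text{if }\LL_{k-1}[W]+\LL_{k-1}[\Wr]\le K.
\end{equation}

Let $\mathcal K$ be the set of pairs $(\mathring q,\ur)$ as above which are supported in the fixed ball and satisfy, on $[0,T]$,
\[
\LL_7[\Wr]\le M_7,\qquad \LL_k[\Wr](t)\le M_ke^{M_kt}\quad(k\ge8).
\]
This set is convex and compact in $C^\infty$. By Borel's lemma it is nonempty if each $M_k$ is large enough.

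Take $K=2\LL_6[W](0)+2$ and $M_7>3C_7(K)$. Choose $T\le\min(1,1/M_7)$ so small that every element of $\mathcal K$ defines a background with $|\p\mathring\eta-I|\le\frac12$. Since $\LL_6(t)\le\LL_6(0)+\int_0^t\LL_7$, a continuity argument in \eqref{Lk} gives $\LL_7[W]\le3C_7(K)<M_7$.

For $k\ge8$ we proceed by induction. With $C_k$ determined by $M_{k-1}$, \eqref{Lk} and Gronwall's inequality give
\[
\LL_k[W](t)\le C_ke^{C_k}\Big(1+\int_0^tM_ke^{M_kt'}dt'\Big)=C_ke^{C_k}e^{M_kt}.
\]
We choose $M_k\ge C_ke^{C_k}$. Then $\mathcal K$ is mapped into itself. The map is continuous, by compactness and uniqueness for the linear problem. The Schauder-Tychonoff theorem gives a fixed point.

For the second statement, apply Proposition \ref{energy} with $\Wr=W$ for $k=8,9,\dots$. All norms stay bounded on $[0,T^*)$, and so does the support. The solution extends smoothly to $t=T^*$, where it is a regular datum. We can then restart the construction.
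\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uniq}
A datum satisfying \eqref{nc} has at most one solution in $L^\infty(0,T;H^m\times H^{m+1/2})$.
\end{prop}
\begin{proof}
Condition \eqref{nc} persists with a smaller constant, because the $F_j'$ are transported on the surface by the flow of $u'$. In Lagrangian coordinates the flow map solves $\p_t^2\eta=X_jX_j\eta-\nabla h$, with the same fields $X_j$ for both solutions. Let $w$ and $\hat h$ be the differences of the flow maps and of the enthalpies. We take $\nabla,n,u,h$ from the first solution and introduce Alinhac's good unknowns \cite{Ali}
\[
V=\p_tw-w\cdot\nabla u,\qquad Q=\hat h-w\cdot\nabla h.
\]
Let $\mathcal Y$ be the $L^2$ norm of $(w,V,Q,X_1w,X_2w,X_3w)$. Subtracting the two systems, and also the two laws of mass conservation, we get
\[
\p_tV+\nabla Q-X_jX_jw=O(\mathcal Y),\qquad \eps^2\mu\,\p_tQ+\dive V=O(\mathcal Y),
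\]
\[
\p_tX_jw-X_jV=O(\mathcal Y),\qquad\dive w=O(\mathcal Y)
\]
in $L^2$. Here the terms which are quadratic in $\p(w,\p_tw,\hat h)$ are estimated by $\|\p f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{W^{2,\infty}}$.

On the boundary put $\sigma=w\cdot n$. Then $Q=-\sigma\p_nh$. Since $\p_tn+(\nabla u)^\top n$ is parallel to $n$, we also have $V\cdot n=\p_t\sigma+O(|\sigma|)$. The energy identity therefore gives
\[
\mathcal Y(t)^2\le C|\sigma(t)|_0^2+C\int_0^t\big(\mathcal Y^2+|\sigma|_0^2\big)dt'.
\]

Near any boundary point, choose two non-collinear columns of $F$ and let $\nu$ be their unit normal, so that $\nu=n$ on the boundary. Then $\nu\cdot(\nu\cdot\nabla)w$ equals $\dive w$ plus a linear combination of the $X_jw$. Integrating $\dive(\nu(w\cdot\nu)^2)$ against a partition of unity, we find $|\sigma|_0^2\le C\|w\|_{L^2}\mathcal Y$. Since $\|w(t)\|_{L^2}\le C\int_0^t\mathcal Y$, Gronwall's inequality gives $\mathcal Y=0$.
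\end{proof}

\section{Decay of linear sound waves}\label{sec5}

\begin{prop}\label{decay}
Let $(a_0,a_1)\in H^8\times H^7$ be linearly compatible. For every $L>0$, the solution of \eqref{lin} satisfies
\begin{align}
\|a\|_{W^{2,\infty}(\DD_0)}+\|\p_\tau a\|_{W^{1,\infty}(\DD_0)}&\le C\jb\tau^{-1}[a_0,a_1]_8,\label{d1}\\
\|a\|_{W^{2,\infty}(\DD_0\cap\{x_3>-L\})}&\le C_L\jb\tau^{-2}[a_0,a_1]_8,\label{d2}\\
\|\nabla a\|_{H^7(\DD_0)}+\|\p_\tau a\|_{H^7(\DD_0)}&\le C[a_0,a_1]_8.\label{d3}
\end{align}
\end{prop}

Estimate \eqref{d3} follows from conservation of energy for $\p_\tau^ia$, $i\le7$, and elliptic regularity. We prove the other two with classical tools. Fix $R$ so that $\DD_0$ coincides with $\{x_3<0\}$ outside $B_R$. Fix a radial function $\chi\in C_c^\infty(B_{R+1})$ equal to $1$ near $\overline{B_R}$. We regard $(1-\chi)a$ as a function on $\R^3$ which is odd in $x_3$. It solves the free wave equation with source $f=[\Delta,\chi]a$, supported in $B_{R+1}\setminus B_R$. Functions supported outside $B_R$ are linearly compatible exactly when their odd extensions have the same Sobolev regularity.

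\subsection{The flat surface}
Let $w$ solve the free wave equation in $\R^3$, with data $(w_0,w_1)$ odd in $x_3$. We claim that for $l\ge1$,
\begin{equation}\label{flat}
\begin{aligned}
\|w\|_{W^{l,\infty}}+\|\p_\tau w\|_{W^{l-1,\infty}}&\le C\jb\tau^{-1}[w_0,w_1]_{l+2},\\
\|w\|_{W^{l,\infty}(|x_3|<L)}&\le C_L\jb\tau^{-2}[w_0,w_1]_{l+3}.
\end{aligned}
\end{equation}
For $\tau\le1$ this is the Sobolev inequality. For $\tau\ge1$, Kirchhoff's formula gives
\[
\|w\|_{L^\infty}\le C\tau^{-1}\big(\|w_0\|_{W^{2,1}}+\|w_1\|_{W^{1,1}}\big),
\]
which implies the first estimate.

The Lorentz boost $\tau\nabla_3w+x_3\p_\tau w$ is also a solution, with data $(x_3w_1,\nabla_3w_0+x_3\Delta w_0)$. Since $\jb x^{-2}\in L^2(\R^3)$, it is bounded by $C\tau^{-1}[w_0,w_1]_3$. Hence $|\nabla_3w|\le C_L\tau^{-2}[w_0,w_1]_3$ for $|x_3|<L$. The same argument applies to the derivatives of $w$. Purely horizontal derivatives vanish on $x_3=0$, and we bound them by integrating in $x_3$. This proves \eqref{flat}.

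\subsection{Local energy decay below a graph}
Let $a$ be any solution of \eqref{lin} with finite energy $E$. Let $E_{\rm loc}(\tau)$ be its energy in $B_{R'}\cap\DD_0$, where $R'=R+3$. The Rellich identity, obtained with the multiplier $\nabla_3a$, reads
\[
\frac d{d\tau}\int_{\DD_0}\p_\tau a\,\nabla_3a\,dx=\frac12\int_{\p\DD_0}n_3|\p_na|^2\,dS.
\]
Since $n_3\ge c>0$, it gives $\int_0^\infty\int_{\p\DD_0}|\p_na|^2\le CE$.

Next let $\ell$ be the distance to a fixed point outside $\overline{\DD_0}$, and put $\gamma(\ell)=\ell/(1+\ell)$. The Morawetz multiplier $\gamma\p_\ell a+\gamma a/\ell$ (see \cite{MSo}) produces the bulk density
\[
\frac{\gamma'}2\big(|\p_\tau a|^2+|\p_\ell a|^2\big)+\Big(\frac\gamma\ell-\frac{\gamma'}2\Big)\big(|\nabla a|^2-|\p_\ell a|^2\big)+\frac{a^2}{\ell(1+\ell)^3},
\]
all of whose coefficients are positive. The terms at the initial and final times are $O(E)$ by Hardy's inequality. The term on $\p\DD_0$ is bounded by the integral of $|\p_na|^2$, which we have just estimated. Hence
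\begin{equation}\label{iled}
\int_0^\infty E_{\rm loc}\,d\tau\le CE.
\end{equation}

Suppose now that the data are supported in $B_{R+1}$. We follow the argument of Morawetz \cite{Mo}. For $T\ge2R'$, let $w^{\rm out}$ be the free wave with the data of $(1-\chi)a$ and the source $f\mathbf 1_{\{\tau\le T-2R'\}}$. By Huygens' principle it vanishes in $B_{R'}$ for $\tau\ge T$. For these times, therefore, $a-w^{\rm out}$ solves the Dirichlet problem in $\DD_0$ and equals $a$ in $B_{R'}$.

This difference is the sum of $\chi a$ and a free wave driven only by $f\mathbf 1_{\{\tau>T-2R'\}}$. By Poincar\'e's inequality, its energy at time $T$ is at most $C\big(E_{\rm loc}(T)+\int_{T-2R'}^TE_{\rm loc}\big)$. Let $I(T)=\int_T^\infty E_{\rm loc}$. Apply \eqref{iled} and conservation of energy to $a-w^{\rm out}$, and average the starting time over $[T,T+1]$. We obtain
\[
E_{\rm loc}(T+1)+I(T+1)\le C\big(I(T-2R')-I(T+1)\big).
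\]
Thus $I$ and $E_{\rm loc}$ decay exponentially. We apply this to $\p_\tau^ia$ for $i\le4$ and use local elliptic regularity. For linearly compatible data supported in $B_{R+1}$, the result is
\begin{equation}\label{expo}
\|(a,\p_\tau a)(\tau)\|_{(H^5\times H^4)(B_{R+2}\cap\DD_0)}\le Ce^{-c\tau}\|(a_0,a_1)\|_{H^5\times H^4}.
\end{equation}

\subsection{Proof of Proposition \ref{decay}}
Normalize $[a_0,a_1]_8=1$, and let $w$ be the free odd wave with data $(1-\chi)(a_0,a_1)$. By \eqref{flat} with $l=5$, we have $\|w\|_{H^5(B_{R+2})}\le C\jb\tau^{-2}$. The function $a-(1-\chi)w$ solves a Dirichlet problem in $\DD_0$ whose data and source are linearly compatible and supported in $B_{R+1}$. The source is $\pm[\Delta,\chi]w$, which is $O(\jb\tau^{-2})$ in $H^4$. Duhamel's formula and \eqref{expo} give
\[
\|a\|_{H^5(B_{R+2}\cap\DD_0)}\le C\jb\tau^{-2},\qquad\|\p_\tau a\|_{H^4(B_{R+2}\cap\DD_0)}\le C\jb\tau^{-1}.
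\]
This proves \eqref{d1} and \eqref{d2} in $B_{R+2}$, and it shows that $\|f\|_{H^4}\le C\jb\tau^{-2}$.

It remains to estimate $(1-\chi)a$. We use Duhamel's formula and \eqref{flat} with $l=2$, and note that $\int_0^\tau\jb{\tau-s}^{-i}\jb s^{-2}ds\le C\jb\tau^{-i}$ for $i=1,2$.\hfill$\square$

\section{Uniform estimates and the initial layer}\label{sec6}

We now consider a regular solution on $[0,T]$, $T\le T_1$, with $(\eps,M)$-admissible datum. We assume \eqref{A} and
\begin{equation}\label{boot}
\EE_7[W]\le K\qquad\text{on }[0,T].
\end{equation}
Unless stated otherwise, constants depend on $K,M,T_1,H,c_1$. Note that $\eps\le C\jb\tau^{-1}$ on $[0,T]$.

Let $\theta=\mu D_\tau q=-\dive u$. Since now $d_j=0$, the wave equation takes the form
\begin{equation}\label{wave2}
D_\tau\theta=\Delta q+\eps\Sigma+\eps\theta^2+\eps^2X_j(\mu X_jq),\qquad\Sigma=\tr(\nabla u)^2-(\dive u)^2-\sum_j\tr(\nabla F_j)^2.
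\end{equation}
Define the slow pressure $P\in\dot H^1_0$ by $-\Delta P=\Sigma$. As $\Sigma$ is bounded in $L^{6/5}\cap H^6$, we have $\|\nabla P\|_7\le C$. The remainders
\[
r_0=q-\eps P-\tilde a,\qquad r_1=\theta-\tilde a_\tau
\]
vanish on the boundary. Put $\cR^2=\int_{\DD_t}(|\nabla r_0|^2+r_1^2)\,dx$.

\begin{prop}\label{rem}
Under \eqref{A} and \eqref{boot},
\begin{equation}\label{remest}
\sup_{[0,T]}\cR+\Big(\int_0^{T/\eps}\|\nabla_3r_0\|_{L^2(S)}^2\,d\tau\Big)^{1/2}\le C\eps|\log\eps|,
\end{equation}
and
\begin{equation}\label{main}
\int_0^T\Theta\,dt\le C,\qquad\sup_{[0,T]}\EE_m[W]\le C.
\end{equation}
\end{prop}

\subsection{Energy of the remainder}
In flattened coordinates $D_\tau=\p_\tau+\eps\mathbf b_0\cdot\p$. Let $\Delta_0$ be the Laplacian with coefficients frozen at $t=0$, so that $\p_\tau\tilde a_\tau=\Delta_0\tilde a$. By \eqref{wave2},
\begin{equation}\label{rsys}
D_\tau r_0=r_1+f_0,\qquad D_\tau r_1=\Delta r_0+f_1,
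\end{equation}
where
\begin{align*}
f_0&=(\mu^{-1}-1)\theta-\eps D_\tau P-\eps\mathbf b_0\cdot\p\tilde a,\\
f_1&=\eps\theta^2+\eps^2X_j(\mu X_jq)+(\Delta-\Delta_0)\tilde a-\eps\mathbf b_0\cdot\p\tilde a_\tau.
\end{align*}
We claim that
\begin{equation}\label{src}
\|\nabla f_0\|_0+\|f_1\|_0\le C\eps\big(\cR+\jb\tau^{-1}\big).
\end{equation}

By \eqref{d1} and the embedding $\dot H^1_0\subset L^6$, for every function $w$,
\begin{equation}\label{small}
\big\|w\,(|q|+|\nabla q|+|\theta|)\big\|_0\le C\|w\|_{L^2\cap L^\infty}\big(\cR+\jb\tau^{-1}\big).
\end{equation}
This controls $\eps\theta^2$. It also controls $\nabla((\mu^{-1}-1)\theta)$, which is pointwise $O(\eps|\nabla q||\theta|+\eps|q||\nabla\theta|)$. The terms with $\mathbf b_0$ are $O(\eps\jb\tau^{-1})$ by \eqref{d1}, because $\|\mathbf b_0\|_1\le C$. The term with $X_j$ is $O(\eps^2)$.

The coefficients of $\Delta-\Delta_0$ are supported in $S$. Their $L^2$ norms are bounded by $C\|\varphi(t)-\varphi(0)\|_2\le C\eps\tau$. The improved decay \eqref{d2} therefore gives
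\[
\|(\Delta-\Delta_0)\tilde a\|_0\le C\eps\tau\jb\tau^{-2}\le C\eps\jb\tau^{-1}.
\]

It remains to estimate $D_\tau P\in\dot H^1_0$. By \eqref{comm},
\[
-\Delta D_\tau P=D_\tau\Sigma-\eps\big(\Delta u\cdot\nabla P+2\nabla_iu_l\nabla_i\nabla_lP\big).
\]
The equations give $D_\tau\nabla u=-\nabla^2q+O(\eps)$ and $D_\tau\nabla F=O(\eps)$ in $L^2\cap L^\infty$. Because we included $-(\dive u)^2$ in $\Sigma$, the terms of order one combine into a divergence:
\[
-\Delta D_\tau P=-2\nabla_l\big(\nabla_iu_l\nabla_iq-\dive u\,\nabla_lq\big)+O(\eps)\quad\text{with the error in }L^{6/5}.
\]
Testing with $D_\tau P$ and using \eqref{small}, we get $\|\nabla D_\tau P\|_0\le C(\cR+\jb\tau^{-1})$. This proves \eqref{src}.

The energy identity for \eqref{rsys} now gives $\frac{d}{d\tau}\cR\le C\eps(\cR+\jb\tau^{-1})$. By \eqref{loc}, $\cR(0)\le C\eps$. Since $\tau\le T_1/\eps$, Gronwall's inequality yields $\cR\le C\eps|\log\eps|$.

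\subsection{A Morawetz estimate in the moving domain}
Let $z=z_0-x_3$, where the constant $z_0=z_0(H)$ is chosen so that $z\ge1$ in $\DD_t$. Define
\[
\gamma(x_3)=z^{-1}-1\le0,\qquad \mathcal Mr=\gamma\nabla_3r+\tfrac12\gamma'r.
\]
Then $\gamma'=z^{-2}$ and $\gamma'''=6z^{-4}$. For $r\in\dot H^1_0$, Hardy's inequality on vertical lines gives
\begin{equation}\label{hardy}
\int_{\DD_t}z^{-4}r^2\,dx\le\frac49\int_{\DD_t}z^{-2}|\nabla_3r|^2\,dx.
\end{equation}
It follows that $\|\mathcal Mr\|_0\le C\|\nabla r\|_0$ and $\|[D_\tau,\mathcal M]r\|_0\le C\eps\|\nabla r\|_0$.

Since $r_1$ vanishes on the boundary, $\int_{\DD_t}r_1\mathcal Mr_1\,dx=0$. Since $r_0$ vanishes there, integration by parts gives
\begin{align*}
\int_{\DD_t}\Delta r_0\,\mathcal Mr_0\,dx&=\frac12\int_{\p\DD_t}\gamma\,n_3|\p_nr_0|^2\,dS-\int_{\DD_t}z^{-2}|\nabla_3r_0|^2\,dx+\frac32\int_{\DD_t}z^{-4}r_0^2\,dx\\
&\le-\frac13\int_{\DD_t}z^{-2}|\nabla_3r_0|^2\,dx.
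\end{align*}
Here we used $n_3>0$ and \eqref{hardy}. The function $f_0=D_\tau r_0-r_1$ also vanishes on the boundary. Hence \eqref{rsys} and \eqref{src} imply
\[
\frac d{d\tau}\int_{\DD_t}r_1\mathcal Mr_0\,dx+\frac13\int_{\DD_t}z^{-2}|\nabla_3r_0|^2\,dx\le C\eps\cR\big(\cR+\jb\tau^{-1}\big).
\]
We integrate over $[0,T/\eps]$ and insert the bound on $\cR$. As $z$ is bounded on $S$, this proves \eqref{remest}.

\subsection{Control of the Rayleigh-Taylor coefficient}
We have $\int_0^T\Theta\,dt=\int_0^{T/\eps}\|\nabla_3q\|_{L^\infty(S)}d\tau$ and $q=\tilde a+\eps P+r_0$. The contribution of $\tilde a$ is bounded by \eqref{d2}, and that of $\eps P$ is at most $CT$.

By \eqref{boot} and \eqref{d3}, $\|\nabla r_0\|_6\le C$. The Gagliardo-Nirenberg inequality in $S$ then gives $\|\nabla_3r_0\|_{L^\infty(S)}\le C\|\nabla_3r_0\|_{L^2(S)}^{3/4}$. By H\"older's inequality and \eqref{remest},
\[
\int_0^{T/\eps}\|\nabla_3r_0\|_{L^\infty(S)}\,d\tau\le C\eps^{-5/8}\big(\eps|\log\eps|\big)^{3/4}=C\eps^{1/8}|\log\eps|^{3/4}\le C.
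\]
This is the first bound in \eqref{main}.

The equations \eqref{sys} express $D_\tau^iW$ through spatial derivatives, with coefficients that are bounded in $\eps$. Therefore $\EE_m[W](0)\le C$. Apply Proposition \ref{energy} with $\Wr=W$, followed by Gronwall's inequality, for $k=8,\dots,m$ in turn. This proves the second bound in \eqref{main}, and hence Proposition \ref{rem}.\hfill$\square$

\subsection{Justification of the a priori assumptions}

We first reduce \eqref{boot} to a bound on the slow variables.

\begin{lem}\label{close}
For every $A$ there is $K_*=K_*(A,M,H,c_1)$, independent of $K$ and $T_1$, with the following property. Suppose that \eqref{A} and \eqref{boot} hold and that $\eps$ is small in terms of $K,M,T_1,H,c_1$. Then $\EE_7[W]\le K_*$ at every time at which
\begin{equation}\label{slow}
\|\PP u\|_7+\|F-\Fb\|_7\le A.
\end{equation}
\end{lem}
\begin{proof}
Let $C_*$ denote constants depending only on $A,M,H,c_1$. By Lemma \ref{surf}, $\|\p\varphi\|_7\le C_*$. For small $\eps$ we have $|\eps q|\le1$, so \eqref{cons} gives $\|W\|_0\le C_*$.

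By \eqref{main} and \eqref{d3}, $\nabla r_0$ and $r_1$ are bounded in $H^7$. Interpolating with \eqref{remest}, we find that $\|\nabla(r_0+\eps P)\|_6+\|r_1\|_6\le1$ for small $\eps$. Using \eqref{d3} again, we get $\|q\|_7+\|\dive u\|_6\le C_*$. Then \eqref{dir} gives $\|\QQ u\|_7\le C_*$. Thus $\|W\|_7\le C_*$, and the equations bound $\EE_7[W]$ by a constant of the same type.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3} for regular data]
Take $T_1=1$, $H=|\psi_0|_3+1$ and $c_1=1/(2M)$. Choose $A=A(M)$ so that \eqref{slow} holds at $t=0$ with $A-1$ in place of $A$. Enlarge $K_*$ so that $\EE_7[W](0)\le K_*$, and set $K=2K_*$.

Suppose that \eqref{A} and \eqref{boot} hold on $[0,T]$. By \eqref{main}, Lemma \ref{surf} and the equation for $F$, we have $\|\p_tF\|_7+|\p_t\psi|_3\le C$. Moreover $D_t\PP u=\PP X_jF_j+[D_t,\PP]u$, so \eqref{PY} and \eqref{dir} give
\begin{equation}\label{Pu}
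\|D_t\PP u\|_0+\|\p_t\PP u\|_0+\|\PP u\|_m+\|\QQ u\|_m\le C.
\end{equation}
By interpolation, $\|\PP u(t)-\PP u(0)\|_7\le Ct^{1/8}$.

Hence, if $T=T(M)$ is small, \eqref{slow} holds on $[0,T]$ and \eqref{A} holds with a strict margin. For $\eps\le\eps_0(M)$, Lemma \ref{close} improves \eqref{boot} to $\EE_7[W]\le K/2$. A continuity argument and Proposition \ref{exist} show that the regular solution exists on $[0,T]$. Estimate \eqref{unif} follows from \eqref{main} and Lemma \ref{surf}, and uniqueness is Proposition \ref{uniq}.

Finally, Theorem \ref{thm3} follows from Lemma \ref{lift} and Proposition \ref{rem}, since $\p_nh=\eps^{-1}|N|\nabla_3q$ on the boundary.
\end{proof}

\section{Incompressible limit}\label{sec7}

\subsection{Disappearance of the acoustic part}

\begin{lem}\label{Qu}
Under \eqref{A} and \eqref{boot}, there is an absolute constant $\kappa>0$ such that
\[
\|(q,\QQ u)\|_{W^{1,\infty}}\le C\big(\jb\tau^{-1}+\eps^{1/2}\big)^\kappa,\qquad\int_0^T|\QQ u\cdot N|_0^2\,dt\le C\eps.
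\]
\end{lem}
\begin{proof}
By \eqref{d1}, \eqref{remest} and interpolation, $\|q\|_{W^{1,\infty}}+\|\theta\|_{L^\infty}\le C(\jb\tau^{-1}+\eps^{1/2})$. Write $\QQ u=\nabla\phi$, so that $\Delta\phi=-\theta$ and $\|\phi\|_{L^6}\le C$. The extension of $|\phi|$ by zero satisfies $-\Delta|\phi|\le\|\theta\|_{L^\infty}$ in $\R^3$. The mean value inequality on balls of radius $\ell$ gives
\[
\|\phi\|_{L^\infty}\le C\ell^{-1/2}+C\ell^2\|\theta\|_{L^\infty}.
\]
Hence $\|\phi\|_{L^\infty}\le C\|\theta\|_{L^\infty}^{1/5}$. Interpolation with \eqref{Pu} proves the first estimate.

For the second, the Rellich identity and the relation $\theta=D_\tau q+O(\eps)$ in $L^2$ give
\[
\frac12\int_{\p\DD_t}n_3|\p_n\phi|^2\,dS=\int_{\DD_t}\Delta\phi\,\nabla_3\phi\,dx=-\eps\frac d{dt}\int_{\DD_t}q\nabla_3\phi\,dx+\int_{\DD_t}q\,D_\tau\nabla_3\phi\,dx+O(\eps).
\]
By \eqref{Pu}, $D_\tau\nabla\phi=D_\tau u-\eps D_t\PP u=-\nabla q+O(\eps)$ in $L^2$. Since $\int_{\DD_t}q\nabla_3q\,dx=0$, the last integral is $O(\eps)$. It remains to integrate in time.
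\end{proof}

\subsection{Existence for the limit system}
Consider regular data as in Theorem \ref{thm2}, and the interval $[0,T]$ of Theorem \ref{thm1}. The functions $\PP u$, $F-\Fb$, $\psi$ and $\varphi$ are bounded in $H^m$ and are uniformly Lipschitz in time with values in $L^2$. Along a subsequence they converge in $C([0,T];H^{m-1}_{\rm loc})$. Call the first three limits $U$, $G-\Fb$ and $\Psi$.

With $\QQ u=\nabla\phi$, the momentum equation can be written as
\[
D_t\PP u+\nabla\pi=X_jF_j+(\nabla u)^\top\QQ u,\qquad\pi=h+D_t\phi\in\dot H^1_0.
\]
By \eqref{Pu}, $\pi$ is bounded in $L^\infty_t\dot H_0^1$. Let $\Pi$ be a weak limit. By Lemma \ref{Qu}, $\QQ u\to0$ in $L^1_tW^{1,\infty}$, and clearly $\rho\to1$ uniformly. We can thus pass to the limit in all the equations and boundary conditions. The limit solves \eqref{inc} with datum $(\PP u_*,F_*,\psi_0)$. Finally, $-\Delta\Pi=\tr(\nabla U)^2-\sum_j\tr(\nabla G_j)^2$, so \eqref{dir} gives the required regularity of $\Pi$.

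\subsection{Convergence on the whole interval of existence}
Let $(U,G,\Pi,\Psi)$ be any solution of \eqref{inc} on $[0,T_0]$ with this datum. As in Proposition \ref{uniq}, $G$ satisfies \eqref{nc} on $[0,T_0]$ with some constant $2c_1>0$. Put $H=\sup|\Psi|_3+1$ and $T_1=T_0$, and flatten both solutions with the same $\delta$. Operators belonging to the limit solution carry a superscript $0$.

Assume \eqref{A} and \eqref{boot} on $[0,T]\subset[0,T_0]$. Define
\[
Z_0=u-U,\qquad Z_j=F_j-G_j,\qquad\zeta=\psi-\Psi,\qquad\hat\varphi=\chi_0(\delta y_3\jb\TP)\zeta,\qquad\mathcal Y=\|\PP\mathbf Z\|_0+|\zeta|_{-1/2}.
\]
Then $\mathbf Z$ solves the system in Lemma \ref{proj}, with $\pi=h-\Pi$ and
\begin{align*}
f_0&=-(D_t-D_t^0)U+(X_j-X_j^0)G_j-(\nabla-\nabla^0)\Pi,\\
f_j&=-(D_t-D_t^0)G_j+(X_j-X_j^0)U.
\end{align*}
In particular, we have the pointwise bound
\begin{equation}\label{fdiff}
|\mathbf f|\le C\big(|\mathbf Z|+|\p\hat\varphi|+|\p_t\hat\varphi|\big)\,|\p(U,G,\Pi)|.
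\end{equation}
The last factor is bounded in $L^2\cap L^\infty$.

We next estimate the gradient parts. Let $V$ be $U$ or $G_j-\Fb_j$, and put $V^\sharp=\nabla_3^0V$. It follows from \eqref{chain} that $\nabla=\nabla^0-\nabla\hat\varphi\,\nabla^0_3$. Since $\dive^0V=0$,
\[
\dive(\QQ V+\hat\varphi V^\sharp)=\dive(V+\hat\varphi V^\sharp)=\hat\varphi\dive V^\sharp.
\]
The right side is supported in $S$, and $\|\hat\varphi\|_0\le C|\zeta|_{-1/2}$ by \eqref{ext}. Poincar\'e's inequality in $S$ and \eqref{ntr} give
\[
\|\QQ V\|_0+|\QQ V\cdot N|_{-1/2}\le C|\zeta|_{-1/2}.
\]
Similarly, $\dive F_j=\dive((1-\rho)F_j)$ and $\|(1-\rho)F_j\|_1\le C\eps$, so that
\[
\|\QQ(F_j-\Fb_j)\|_0+|\QQ(F_j-\Fb_j)\cdot N|_{-1/2}\le C\eps.
\]
Using \eqref{ntr} also for $\PP\mathbf Z$, we obtain
\begin{equation}\label{Zest}
\|Z_0-\QQ u\|_0+|(Z_0-\QQ u)\cdot N|_{-1/2}+\sum_j\big(\|Z_j\|_0+|Z_j\cdot N|_{-1/2}\big)\le C(\mathcal Y+\eps).
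\end{equation}

The two sets of boundary conditions imply $G_j'\cdot\TP\zeta=Z_j\cdot N$ and $\p_t\zeta=Z_0\cdot N-U'\cdot\TP\zeta$. By non-collinearity, \eqref{Zest} and \eqref{ext},
\[
\|(\p\hat\varphi,\p_t\hat\varphi)\|_0\le C\big(|\zeta|_{1/2}+|\p_t\zeta|_{-1/2}\big)\le C\big(\mathcal Y+\eps+|\QQ u\cdot N|_0\big).
\]
Insert these bounds in \eqref{fdiff} and \eqref{Pen}, always placing $\QQ u$ in $L^\infty$. We get
\[
\mathcal Y(t)\le C\mathcal Y(0)+C\int_0^t\big(\mathcal Y+\eps+\|\QQ u\|_{L^\infty}+|\QQ u\cdot N|_0\big)dt'.
\]
Note that $\PP u-U=Z_0-\QQ u$. Lemma \ref{Qu}, Gronwall's inequality and \eqref{Zest} now give
\begin{equation}\label{conv}
\sup_{[0,T]}\big(\|\PP u-U\|_0+\|F-G\|_0+|\psi-\Psi|_{-1/2}\big)\le C\big(\|u_0-u_*\|_0+\|F(0)-F_*\|_0+\omega(\eps)\big),
\end{equation}
where $\omega(\eps)\to0$ as $\eps\to0$ and $\omega$ does not depend on the solution.

\begin{proof}[Proof of Theorem \ref{thm2} for regular data]
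Take $A=1+\sup_{[0,T_0]}(\|U\|_7+\|G-\Fb\|_7)$. Let $K=2K_*$, with $K_*$ from Lemma \ref{close} enlarged so that $\EE_7[W](0)\le K_*$.

As long as \eqref{A} and \eqref{boot} hold, we may interpolate \eqref{conv} with \eqref{main} and \eqref{Pu}. For small $\eps$ this gives \eqref{slow}, and also \eqref{A} with a strict margin. Lemma \ref{close} then improves \eqref{boot}. By Proposition \ref{exist}, the solution exists on $[0,T_0]$, and Proposition \ref{rem} holds there. This also proves the last statement of Theorem \ref{thm3}.

The convergence follows from \eqref{conv}, interpolation and Lemma \ref{Qu}. Every solution of \eqref{inc} with the given datum is thus the limit of one and the same family, which proves uniqueness.
\end{proof}

\section{Construction of initial data and removal of smoothness}\label{sec8}

\subsection{Correction of the compatibility conditions}

\begin{lem}\label{corr}
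Let $\|W_0\|_{H^m}\le M$. Suppose that the fields $\rho_0F_j$ are divergence-free and tangent to $\p\DD_0$, and that
\[
\sum_{i<m}|g_i(W_0,\eps)|_{m-i-1/2}\le\beta,\qquad 0<\beta\le1.
\]
Then there is a datum with the same $\rho_0F$ which is compatible up to order $m-1$ and lies within $C(M)\beta$ of $W_0$ in $H^m$. If $W_0$ is smooth and compactly supported, the new datum can be chosen regular.
\end{lem}
\begin{proof}
Whenever we change $q_0$, we change $F$ so that $\rho_0F$ stays fixed. First subtract $\mathcal E_0g_0$ from $q_0$, so that $\mu=1$ on the boundary. The fields $X_j$ are tangential. Modulo tangential derivatives, the equations on the boundary therefore read
\[
D_\tau q=-N\cdot\nabla_3u,\qquad D_\tau u=-N\nabla_3q,\qquad D_\tau F=0.
\]
By induction,
\[
g_i=|N|^i\nabla_3^iq_0+\cdots\quad(i\text{ even}),\qquad g_i=-|N|^{i-1}N\cdot\nabla_3^iu_0+\cdots\quad(i\text{ odd}).
\]
The omitted terms depend only on the traces of $\nabla_3^lW_0$ for $l<i$, and on their tangential derivatives.

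For $i=1,\dots,m-1$ in turn, subtract $\mathcal E_i(|N|^{-i}g_i)$ from $q_0$ if $i$ is even, and add $\mathcal E_i(|N|^{1-i}g_i)e_3$ to $u_0$ if $i$ is odd. This makes $g_i$ vanish and does not affect $g_0,\dots,g_{i-1}$. By \eqref{gLip}, each step changes the datum and the later $g_l$ by $O(\beta)$.

For smooth data we continue with $i\ge m$. We now lift a boundary value $g$ by $\frac1{i!}s^i\chi_0(s/\delta_i)g(x')$, where $s=x_3-\psi_0(x')$. As $\delta_i\to0$, this function tends to zero in $H^i$. Choose $\delta_i\le1$ so that its $H^i$ norm is at most $2^{-i}\beta$. The corrections are then supported in a fixed compact set, and their series converges in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Start from $(q_*,u_*,F_*/\rho_*)$ with $\rho_*=\exp e(\eps q_*)$. This datum is within $C\eps$ of $W_*$ in $H^m$. By assumption $g_i(W_*,0)=0$ for $i<m$. Hence, by \eqref{gLip}, Lemma \ref{corr} applies with $\beta=C\eps$. The corrected datum has $F=F_*$ on the boundary, so \eqref{nc} holds. It satisfies \eqref{loc} with $(a_0,a_1)=(q_*,-\dive u_*)$.
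\end{proof}

\subsection{Data of finite regularity}

\begin{lem}\label{dense}
For fixed $\eps$, every $(\eps,M)$-admissible datum is the limit in $H^m$ of regular $(\eps,2M)$-admissible data with the same pair $(a_0,a_1)$.
\end{lem}
\begin{proof}
Approximate $q_0$ and $u_0$ by smooth compactly supported functions. We must also approximate $\rho_0F_j$ by smooth divergence-free tangent fields which equal $\Fb_j$ outside a compact set.

One such field is the Piola transform of $\Fb_j$ under a diffeomorphism from $\Omega$ onto $\DD_0$ which is the identity outside a compact set. Subtract this field and undo the transform. It remains to approximate a divergence-free tangent field $Z\in H^m(\Omega)$. Truncate its horizontal frequencies to a compact annulus. It then has the form
\[
Z=\big(\TP\p_3\alpha+\TP^\perp\alpha',\,-(\p_1^2+\p_2^2)\alpha\big),\qquad\alpha\in H^{m+1}\cap H^1_0,\quad\alpha'\in H^m.
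\]
Approximate $\alpha$ and $\alpha'$ in these spaces by smooth compactly supported functions, and mollify horizontally. This gives the required fields.

By \eqref{gLip}, the defects $g_i$ of the resulting data tend to zero. Lemma \ref{corr} makes the data regular. Conditions \eqref{nc} and \eqref{loc} hold with $2M$ in place of $M$ once the approximation is close enough.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm1}--\ref{thm3}]
Fix $\eps$ and an admissible datum, and take the regular approximations from Lemma \ref{dense}. The times, the thresholds for $\eps$ and the constants in Sections \ref{sec6} and \ref{sec7} do not depend on higher norms of the data or on their supports. The same is true of the smallness required of the right side of \eqref{conv}. The regular solutions therefore exist on a common interval, which is $[0,T]$ in Theorem \ref{thm1} and $[0,T_0]$ in Theorem \ref{thm2}, and they satisfy \eqref{unif}.

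For fixed $\eps$ they are uniformly Lipschitz in time with values in $H^{m-1}$. A subsequence converges in $C_tH^{m-1}_{\rm loc}$ to a solution with the given datum. This solution is unique by Proposition \ref{uniq}. The projections $\PP u$ converge weakly, by their variational definition. Hence \eqref{unif}, \eqref{Pu}, \eqref{conv}, the first estimate of Lemma \ref{Qu}, and the estimates of Theorem \ref{thm3} pass to the limit by lower semicontinuity.

Finally, to construct the solution of \eqref{inc} in Theorem \ref{thm2}, it suffices to use regular data within distance $\eps$ of $W_0^\eps$. This completes the proofs.
\end{proof}

\end{document}
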